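\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\str}{\mathrm{str}}

\title{Proportional Condorcet Rules Cannot Be Monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A voting rule is monotone if a winner cannot be turned into a loser by being ranked higher. Woodall asked in the 1990s whether a rule for electing $k$ out of $m$ candidates can be both monotone and proportional in the sense of the Droop quota. For one seat, Condorcet methods such as Schulze's have both properties. This makes their multi-seat generalization, Schulze STV, a natural candidate for an answer.

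We show that this approach fails as soon as there are two winners and two losers. Schulze STV is then not monotone, and neither is any rule that satisfies the proportional version of the Smith criterion. The conflict already arises from a simple Condorcet requirement: if exactly one committee has the property that all its members exceed the quota in every contest against a single challenger, then that committee should win. We determine the exact quota at which this requirement becomes compatible with monotonicity. It is a fraction $1/(k+\frac{j}{2j-1})$ of the electorate, where $j=\min(k,m-k)$. The impossibilities also hold for rules that report ties or use lotteries. Woodall's question remains open for rules of other kinds.
\end{abstract}

\section{Introduction}

The single transferable vote (STV) has been advocated since the nineteenth century on the strength of one promise. If there are $n$ voters and $k$ seats, then a group of more than $\ell$ \emph{Droop quotas} $n/(k+1)$ that puts the same candidates first will see $\ell$ of them elected. In 1977, Doron and Kronick drew attention to an embarrassing side effect: under STV, a candidate can lose because some voters decide to rank her higher \citep{DK77}. \citet{Woodall94,Woodall97} later asked whether the promise can be kept by a rule that is free of this defect. The question has become a well-known open problem \citep{AL20}.

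When only one seat is at stake, there is a standard remedy. One compares the candidates in pairs and elects a member of the Smith set, the smallest non-empty set whose members beat all other candidates. This keeps the promise, and it can be done monotonically, for instance by the method of \citet{Schulze11}. The same recipe makes sense for committees. One lets each committee face one challenger at a time, and elects a committee from the top of the resulting comparison graph. \emph{Schulze STV} \citep{Schulze18} is built in this way, and it keeps the promise for every $k$. If it also inherited monotonicity from its single-seat version, Woodall's problem would be solved. We are not aware of a published proof or counterexample.

This paper shows that Schulze STV is not monotone, and that no repair within the same recipe is possible.

\subsection*{An example}

Suppose that $20$ voters elect $k=2$ of the candidates $a,b,x,y$, so that the Droop quota is $6\frac23$. Each column below is a ranking, with the number of voters who submit it written on top.
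\[
\begin{array}{cccccccc}
3&3&3&3&2&2&2&2\\ \hline
a&a&b&b&x&x&y&y\\
x&y&x&y&a&b&a&b\\
y&x&y&x&b&a&b&a\\
b&b&a&a&y&y&x&x\\[2pt]
\multicolumn{8}{c}{\text{(a) before}}
\end{array}
\qquad\qquad
\begin{array}{cccccccc}
3&3&3&3&2&2&2&2\\ \hline
a&a&b&b&x&x&y&y\\
x&y&x&y&a&\mathbf a&a&\mathbf a\\
y&x&y&x&b&b&b&b\\
b&b&a&a&y&y&x&x\\[2pt]
\multicolumn{8}{c}{\text{(b) after raising $a$}}
\end{array}
\]
In profile (a), the committee $\{a,b\}$ can see off any single challenger. If only $a$, $b$ and $x$ were standing, then $a$ and $b$ would receive $8$ first preferences each, and both would exceed the quota on the first count. The same happens against $y$. The committee $\{x,y\}$ has the same property, with $7$ votes for each member. So there are two committees that deserve to be called Condorcet winners, something that cannot happen with one seat.

In profile (b), four voters have moved $a$ above $b$. This makes no difference to $\{x,y\}$, which never faces $a$ and $b$ at the same time. But in the contests of $\{a,b\}$, candidate $b$ is now left with $6$ votes. Thus $\{x,y\}$ is the only committee that still wins all its contests outright. Schulze STV follows this reasoning. It elects $\{a,b\}$ in (a) and $\{x,y\}$ in (b), without any ties (Example~\ref{ex:schulze}). The extra support has cost $a$ her seat.

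Choosing differently in (a) would not help. Whichever candidate is elected there, we can raise her above her running mate and leave the other pair as the only Condorcet winner.

\subsection*{Earlier work}

\paragraph{Proportionality and monotonicity.}
The promise made by STV is known as proportionality for solid coalitions \citep{Dummett84}. \citet{AL20} proposed the Expanding Approvals Rule, which keeps the promise and satisfies some restricted forms of monotonicity. \citet{ALPPR25} showed that the promise is compatible with committee monotonicity, which concerns changes in $k$ and not changes in the ballots. The axiom that we study is called mono-raise by Woodall and candidate monotonicity by \citet{EFSS17}.

\paragraph{Condorcet's principle for committees.}
Testing a committee against one challenger at a time is the idea behind Sequential STV \citep{Hill94} and Schulze STV. The CPO-STV rule of \citet{Tideman95} compares arbitrary pairs of committees, and our results make no claim about it. Another line of work asks only that few voters prefer any one outsider to the whole committee. This leads to the $\theta$-winning sets of \citet{ELS15} and to the locally stable committees of \citet{AEFLS17}. That requirement is compatible with monotonicity, and we use the associated minimax rule for our positive result.

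\subsection*{Summary of results}

We call a committee a \emph{Condorcet committee at quota $\gamma$} if each of its members receives more than $\gamma n$ first preferences in every contest against a single challenger. Our first result (Theorem~\ref{thm:threshold}) determines, for all $k$ and $m$, the quotas at which a monotone rule can elect this committee whenever it is unique. Table~\ref{tab:summary} lists some values. The Droop quota is high enough only when there is a single winner or a single loser.

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\toprule
& Droop quota & $m=k+1$ & $m=k+2$ & $m=k+3$ & $m\ge 2k$\\
\midrule
$k=1$ & $1/2$ & $1/2$ & $1/2$ & $1/2$ & $1/2$\\
$k=2$ & $1/3$ & $1/3$ & $3/8$ & $3/8$ & $3/8$\\
$k=3$ & $1/4$ & $1/4$ & $3/11$ & $5/18$ & $5/18$\\
$k=4$ & $1/5$ & $1/5$ & $3/14$ & $5/23$ & $7/32$\\
\bottomrule
\end{tabular}
\caption{The smallest quota at which Condorcet consistency and monotonicity are compatible.}
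\label{tab:summary}
\end{table}

Our second result (Theorem~\ref{thm:top}) concerns the \emph{top set}, the committee version of the Smith set. Every committee in it is proportional, and Schulze STV always selects from it. We prove that a monotone rule can select from the top set if and only if $k=1$ or $m=k+1$. These are therefore exactly the cases in which Schulze STV is monotone.

We do not settle Woodall's problem itself. Our results show that a rule solving it must sometimes reject a unique Condorcet committee, and must sometimes leave the top set.

\section{The Model and the Rules}

\subsection{Elections and axioms}

We fix a set $C$ of $m$ candidates and a number $k$ of seats, with $1\le k<m$. A \emph{committee} is a set of exactly $k$ candidates. A \emph{profile} lists a strict ranking of $C$ for each of $n$ voters. We write $q=n/(k+1)$ for the Droop quota. A \emph{rule} maps every profile to a non-empty set of winning committees.

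To \emph{raise} a candidate $c$ is to move $c$ up in some of the rankings, without changing the relative order of the other candidates.

\begin{definition}
A rule is \emph{monotone} if every candidate who belongs to some winning committee still belongs to some winning committee after being raised.
\end{definition}

For rules that always return one committee, this is the usual axiom. It also covers lotteries. If raising a candidate never lowers her probability of being elected, then the rule that returns the support of the lottery is monotone.

A committee $W$ is \emph{Droop proportional} if the following holds for every $S\subseteq C$ and every integer $1\le\ell\le|S|$. If more than $\ell q$ voters rank all of $S$ above all of $C\setminus S$, then $|W\cap S|\ge\ell$.

Given a committee $W$ and a \emph{challenger} $e\notin W$, the \emph{contest} $(W,e)$ is the election in which only the candidates of $W\cup\{e\}$ stand. The \emph{votes} of a candidate in this contest are the voters who rank her first within $W\cup\{e\}$.

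\subsection{Two rules}

\begin{description}
\item[Minimax.] The \emph{opposition} $\opp(W)$ to a committee $W$ is the largest number of votes that a challenger $e$ receives in a contest $(W,e)$. Minimax returns the committees with the smallest opposition. These are the best $\theta$-winning sets of size $k$ in the sense of \citet{ELS15}.

\item[Schulze STV.] Give every voter one dollar. For a contest $(W,e)$, let $\pi(W,e)$ be the largest price $p$ such that the voters can pay $p$ to each member of $W$, where a voter may only pay for members whom she prefers to $e$. Schulze calls this the strength of a vote management of $W$ against $e$.

A \emph{step} leads from $W$ to any committee obtained by replacing one member of $W$ by a challenger $e$. Its \emph{strength} is $\pi(W,e)$. The strength of a path is that of its weakest step, and $\str(W,X)$ is the largest strength of a path from $W$ to $X$. The rule returns all committees $W$ with $\str(W,X)\ge\str(X,W)$ for every $X\neq W$. Such a committee always exists \citep{Schulze18}.
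\end{description}

We will use two simple bounds. If every member of $W$ receives at least $p$ votes in $(W,e)$, then each member can be paid by her own voters, so
\begin{equation}\label{eq:lower}
\pi(W,e)\ge p.
\end{equation}
If the challenger receives at least $v$ votes, then those voters cannot pay for anyone, so
\begin{equation}\label{eq:upper}
\pi(W,e)\le \frac{n-v}{k}.
\end{equation}

\section{Condorcet Committees}

\subsection{Definition and the main theorem}

\begin{definition}
Let $\gamma\ge\frac1{k+1}$. A committee $W$ is a \emph{Condorcet committee at quota $\gamma$} if, for every challenger $e$, each member of $W$ receives more than $\gamma n$ votes in the contest $(W,e)$. A rule is \emph{Condorcet consistent at quota $\gamma$} if, whenever there is exactly one such committee, it is the only winning committee.
\end{definition}

For $k=1$ and $\gamma=\frac12$, this is the classical Condorcet criterion. For general $k$, a Condorcet committee is the only Droop proportional outcome of each of its contests. The definition counts only first preferences within a contest, so it does not depend on any convention about transferring surplus votes.

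For an integer $r\ge1$, put
\[
\gamma_r=\frac{2r-1}{k(2r-1)+r}=\frac{1}{k+\frac{r}{2r-1}}.
\]
These numbers increase strictly with $r$. The first one is the Droop fraction $\gamma_1=\frac1{k+1}$, and all of them are below $1/(k+\frac12)$.

\begin{theorem}\label{thm:threshold}
Let $j=\min(k,m-k)$ and $\gamma\ge\frac1{k+1}$. There is a monotone rule that is Condorcet consistent at quota $\gamma$ if and only if $\gamma\ge\gamma_j$.
\end{theorem}

\begin{corollary}
At the Droop quota, Condorcet consistency and monotonicity are compatible if and only if $k=1$ or $m=k+1$.
\end{corollary}

The two directions of the theorem are Propositions~\ref{prop:impossible} and~\ref{prop:minimax} below.

\subsection{No monotone rule is Condorcet consistent below the threshold}

We generalize the example from the introduction. Fix $r$ with $2\le r\le\min(k,m-k)$. Partition $C$ into sets $Z$, $D$, $E$, $R$ with $|Z|=k-r$ and $|D|=|E|=r$. The sets $Z$ and $R$ may be empty. The profile $Q_r$ has the following voters:
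\begin{itemize}
\item for each $z\in Z$, there are $2r-1$ voters who rank $z$ first;
\item for each pair $(d,e)\in D\times E$, there is one voter whose ranking begins $d\succ e$, and one voter whose ranking begins $e\succ d$.
\end{itemize}
The rankings are completed arbitrarily, except that the candidates in $R$ always come last. The number of voters is
\begin{equation}\label{eq:n}
n=(k-r)(2r-1)+2r^2=k(2r-1)+r,
\end{equation}
so that $\gamma_r n=2r-1$. Each candidate in $D\cup E$ is ranked first by exactly $r$ voters.

For $c\in D\cup R$, let $Q_r^c$ be obtained from $Q_r$ by raising $c$ to second place in every ranking that begins with a member of $E$.

\begin{lemma}\label{lem:unique}
Let $c\in D\cup R$. In $Q_r^c$, the committee $Z\cup E$ is the only one whose members all receive at least $2r-1$ votes in each of its contests.
\end{lemma}

\begin{proof}
We first check that $Z\cup E$ has this property. Fix a challenger $f$. Each $z\in Z$ is ranked first by $2r-1$ voters. Each $e\in E$ receives the $r$ voters who rank her first. She also receives the voter whose ranking begins $d\succ e$ for every $d\in D\setminus\{f\}$, because $d$ does not stand in the contest. This gives at least $2r-1$ votes.

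Now let $X$ be any committee with the property. By \eqref{eq:n}, a challenger to $X$ receives at most $r$ votes. Since $2r-1>r$, we have $Z\subseteq X$.

Suppose that $X\ne Z\cup E$. Then some $e\in E$ is a challenger to $X$, and she receives the $r$ voters who rank her first. If some $d\in D$ were outside $X$, then $e$ would also receive the voter whose ranking begins $d\succ e$, which is one vote too many. Hence $X=Z\cup D$.

Choose a contest of $X$ in which $c$ stands. If $c\in D$, any contest will do, and if $c\in R$, we take $(X,c)$. As $r\ge2$, we can pick $d\in D\setminus\{c\}$. A voter whose ranking begins with a member of $Z\cup D$ votes for that candidate. Every other voter ranks a member of $E$ first and $c$ second, so she does not vote for $d$. Thus $d$ receives only $r<2r-1$ votes, a contradiction.
\end{proof}

\begin{proposition}\label{prop:impossible}
If $\frac1{k+1}\le\gamma<\gamma_j$, then no monotone rule is Condorcet consistent at quota $\gamma$.
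\end{proposition}

\begin{proof}
The assumption implies $j\ge2$, so we can use $Q_r$ with $r=j$. We have $\gamma n<\gamma_r n=2r-1$. By \eqref{eq:n}, we also have $n-(k+1)(2r-2)=k-r+2>0$, so $\gamma n>2r-2$. Therefore, on profiles with this number of voters, a candidate has more than $\gamma n$ votes exactly when she has at least $2r-1$ votes.

Take a rule that is Condorcet consistent at quota $\gamma$, and one of its winning committees at $Q_r$. Since $|Z|<k$, this committee has a member $c\notin Z$. The roles of $D$ and $E$ in the construction are interchangeable, so we may assume that $c\in D\cup R$. By Lemma~\ref{lem:unique}, the only winning committee at $Q_r^c$ is $Z\cup E$. It does not contain $c$, although $Q_r^c$ arises from $Q_r$ by raising $c$. So the rule is not monotone.
\end{proof}

\subsection{Minimax attains the threshold}

The construction above uses two committees that both meet almost no opposition. We now show that at quota $\gamma_j$ a Condorcet committee has no such rival.

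\begin{proposition}\label{prop:minimax}
Minimax is monotone. If $\gamma\ge\gamma_j$ and $W$ is a Condorcet committee at quota $\gamma$, then $W$ is the only committee that Minimax returns.
\end{proposition}

\begin{proof}
Suppose that we raise $c$. For a committee containing $c$, no challenger gains votes, so its opposition does not increase. For a committee not containing $c$, the challenger $c$ does not lose votes and all other contests are unchanged, so its opposition does not decrease. Hence, if some committee containing $c$ had the smallest opposition before, then some committee containing $c$ has it afterwards. This proves monotonicity.

Now let $W$ be a Condorcet committee at quota $\gamma$, and put $\delta=(1-k\gamma)n$. In every contest the members of $W$ together receive more than $k\gamma n$ votes, so $\opp(W)<\delta$. Suppose that some committee $X\ne W$ has $\opp(X)\le\opp(W)$. Write $D=W\setminus X$ and $E=X\setminus W$. These sets have the same size $r$, and $1\le r\le j$.

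For $c\in D\cup E$, let $t(c)$ be the number of voters who rank $c$ first within $W\cup X$. If $c\in E$, these voters vote for the challenger in $(W,c)$. If $c\in D$, they vote for the challenger in $(X,c)$. In both cases $t(c)<\delta$.

Fix $e\in E$, and consider a voter who votes for a member of $D$ in the contest $(W,e)$. Her favorite within $W\cup X$ is neither $e$ nor a member of $W\cap X$, since those candidates stand in the contest. So it is one of the $2r-1$ candidates in $(D\cup E)\setminus\{e\}$. The members of $D$ together receive more than $r\gamma n$ votes, and therefore
\[
r\gamma n<\sum_{c\in(D\cup E)\setminus\{e\}}t(c)<(2r-1)(1-k\gamma)n.
\]
Rearranging gives $\gamma<\gamma_r\le\gamma_j$, a contradiction.
\end{proof}

The same monotonicity argument applies if ties are broken by a fixed order on committees. So the positive half of Theorem~\ref{thm:threshold} can also be achieved by a rule that always returns one committee.

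\section{The Top Set}

Minimax is not Droop proportional, even for one seat. The Condorcet methods that are proportional obtain this property by following chains of pairwise victories. We now turn to rules of this kind.

\subsection{Definition and properties}

Call a step \emph{strong} if its strength is at least $q$. We say that $W$ \emph{reaches} $X$ if a sequence of strong steps, possibly empty, leads from $W$ to $X$.

\begin{definition}
A committee $W$ belongs to the \emph{top set} if it reaches every committee that reaches $W$.
\end{definition}

The top set is non-empty, because reachability is a preorder on a finite set. For $k=1$ it is the Smith set. The next proposition explains why it is a natural place to look for a solution of Woodall's problem. The proportionality of Schulze STV is due to \citet{Schulze18}; we prove the version that we need in the appendix.

\begin{proposition}\label{prop:top}
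\mbox{}
\begin{enumerate}
\item[(a)] Every committee in the top set is Droop proportional.
\item[(b)] Schulze STV only returns committees from the top set.
\end{enumerate}
\end{proposition}

\subsection{No monotone rule selects from the top set}

\begin{theorem}\label{thm:top}
If $k\ge2$ and $m\ge k+2$, then no monotone rule returns only committees from the top set. In particular, Schulze STV is not monotone, however its ties are broken. If $k=1$ or $m=k+1$, then Schulze STV is monotone.
\end{theorem}

\begin{proof}
Let $k\ge2$ and $m\ge k+2$, and consider the profile $Q_2$. Here $n=3k+2$, so $q<3$.

Each $z\in Z$ is ranked first by three voters, and all $n>kq$ voters rank $R$ last. By Proposition~\ref{prop:top}(a), every committee in the top set therefore consists of $Z$ and two candidates from $D\cup E$. The same holds in $Q_2^c$ for every $c\in D$.

Take a rule that selects from the top set, and one of its winning committees at $Q_2$. By symmetry we may assume that it contains some $c\in D$. Write $D=\{c,d\}$ and $E=\{e,e'\}$. We show that the top set of $Q_2^c$ consists of $X=Z\cup E$ alone. As $c\notin X$, this violates monotonicity.

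\emph{No strong step enters $X$.} Such a step would start at a committee $Y=(X\setminus\{x\})\cup\{f\}$ and add $x\in X$. The contests $(Y,x)$ and $(X,f)$ have the same candidates, so $x$ receives at least three votes by Lemma~\ref{lem:unique}. By \eqref{eq:upper},
\[
\pi(Y,x)\le\frac{3k-1}{k}<\frac{3k+2}{k+1}=q.
\]

\emph{$X$ reaches the other five possible committees.} By Lemma~\ref{lem:unique} and \eqref{eq:lower}, every step leaving $X$ has strength at least $3$. So $X$ reaches the four committees consisting of $Z$, one member of $D$ and one member of $E$.

It remains to reach $Z\cup D$. In the contest $(Z\cup\{c,e\},d)$, the voters can pay as follows:
\begin{itemize}
\item each $z\in Z$ is paid by the three voters who rank her first;
\item $e$ is paid by the two voters who rank $e$ first and by the voter whose ranking begins $c\succ e$;
\item $c$ is paid by the two voters whose rankings now begin $e'\succ c$ and by the voter whose ranking begins $c\succ e'$.
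\end{itemize}
Each of these voters pays once, for a candidate whom she prefers to $d$. So the step from $Z\cup\{c,e\}$ to $Z\cup D$ has strength at least $3$.

Thus $X$ reaches all five committees and none of them reaches $X$. They are not in the top set, which proves the impossibility. The statement about Schulze STV follows from Proposition~\ref{prop:top}(b).

For $k=1$, monotonicity was proved by \citet{Schulze11}. Raising $c$ can only strengthen the steps that leave $\{c\}$ and weaken those that enter it, and it changes no other step. Since it suffices to consider paths without repetitions, $\str(\{c\},X)$ does not decrease and $\str(X,\{c\})$ does not increase.

For $m=k+1$, each committee $W$ has a single challenger $e$, and a step of strength $\pi(W,e)$ leads from $W$ to every other committee. So Schulze STV returns the committees with the largest price. Raising $c$ does not lower the price of any committee containing $c$, and it does not raise the price of the one committee without $c$. Hence the rule is monotone.
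\end{proof}

For Schulze STV, the failure does not rely on ties.

\begin{example}\label{ex:schulze}
Consider profile (a) from the introduction. It is invariant under exchanging $a$ with $b$, and under exchanging $x$ with $y$. Call a committee \emph{mixed} if it has one member from $\{a,b\}$ and one from $\{x,y\}$.

Both members of $\{a,b\}$ receive $8$ votes in both of its contests. By \eqref{eq:lower}, the steps from $\{a,b\}$ to the mixed committees have strength at least $8$. By \eqref{eq:upper}, every step entering $\{a,b\}$ has strength at most $(20-8)/2=6$.

In the contest $(\{a,x\},y)$, let the six voters who rank $a$ first pay for $a$, and let the three voters with ranking $b\succ x\succ y\succ a$ pay for $x$. The four voters who rank $x$ first prefer both members to $y$. They give $\frac12$ to $a$ and $3\frac12$ to $x$. So the step from $\{a,x\}$ to $\{x,y\}$ has strength at least $6\frac12$. Hence $\str(\{a,b\},X)\ge6\frac12>6\ge\str(X,\{a,b\})$ for every other committee $X$, and $\{a,b\}$ is the unique winner.

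In profile (b), both members of $\{x,y\}$ receive $7$ votes in both of its contests. So the steps from $\{x,y\}$ to the mixed committees have strength at least $7$, and every step entering $\{x,y\}$ has strength at most $6\frac12$.

In the contest $(\{a,x\},b)$, candidate $x$ can be paid by the four voters who rank her first and by the three voters with $a\succ x\succ y\succ b$. Candidate $a$ can be paid by the four voters with $y\succ a\succ b\succ x$ and by the three voters with $a\succ y\succ x\succ b$. So the step from $\{a,x\}$ to $\{a,b\}$ has strength at least $7$, and $\{x,y\}$ is the unique winner. \qed
\end{example}

\section{Conclusion}

With one seat, the Condorcet and Smith criteria are compatible with monotonicity, and the latter yields proportionality at no extra cost. We have seen that their committee versions conflict with monotonicity whenever there are at least two winners and two losers. The reason is that a candidate who gains support may take it from a fellow member of her committee. This weakens her own committee in its contests and leaves a rival committee untouched. For the Condorcet criterion, the conflict disappears once the quota is raised to $n/(k+\frac{j}{2j-1})$, and at no smaller quota.

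Not every reading of Condorcet's principle is affected. Local stability only limits the votes of the challenger, and Minimax elects a locally stable committee whenever there is one. What cannot be combined with monotonicity is a preference for the committee whose members each reach the Droop quota on their own votes.

The main open question is still Woodall's: is there a deterministic monotone rule that is Droop proportional for all $k$ and $m$? It would also be interesting to know how close a monotone rule can come to a unique Condorcet committee at the Droop quota. Our proof forces the rule to miss one member. Can it always elect the other $k-1$?

\appendix

\section{Proof of Proposition~\ref{prop:top}}

We first show that among any $k+1$ candidates, some $k$ can raise a Droop quota each against the remaining one. The argument uses the simultaneous eating procedure of \citet{BM01}.

\begin{lemma}\label{lem:eating}
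Every set $U$ of $k+1$ candidates contains a candidate $f$ with $\pi(U\setminus\{f\},f)\ge q$.
\end{lemma}

\begin{proof}
Let all voters spend their dollars at unit speed during the time interval $[0,1]$. At each moment, a voter pays her favorite candidate in $U$ among those who have so far received less than $q$. Since $(k+1)q=n$, every candidate has received exactly $q$ at time $1$, and some candidate $f$ reaches $q$ only then. This candidate was available at all earlier times. So every payment to a candidate in $U\setminus\{f\}$ came from a voter who prefers that candidate to $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
(a) Suppose that more than $\ell q$ voters rank $S$ above $C\setminus S$, where $1\le\ell\le|S|$. Note that $\ell\le k$. We claim that
\begin{equation}\label{eq:closed}
\pi(X,e)<q\quad\text{whenever } |X\cap S|\le\ell-1 \text{ and } e\in S\setminus X.
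\end{equation}
Indeed, $X$ has at least $k-\ell+1$ members outside $S$. The voters in the coalition prefer $e$ to all of them and cannot pay for them. The other voters hold less than $n-\ell q=(k-\ell+1)q$ dollars, which proves the claim.

Let $W$ be a committee with $|W\cap S|\le\ell-1$, and choose $e\in S\setminus W$. Apply Lemma~\ref{lem:eating} to $U=W\cup\{e\}$. This gives a candidate $f$ and a committee $Y=U\setminus\{f\}$ with $\pi(Y,f)\ge q$. If $f$ were in $S$, then $|Y\cap S|=|W\cap S|\le\ell-1$, contradicting \eqref{eq:closed}. So $f\notin S$. It follows that $|Y\cap S|=|W\cap S|+1$, and that a strong step leads from $Y$ to $W$.

Any path from $W$ to $Y$ contains a first step after which the number of members in $S$ exceeds $|W\cap S|$. That step adds a candidate from $S$ to a committee with at most $\ell-1$ members in $S$, so by \eqref{eq:closed} it is not strong. Thus $Y$ reaches $W$, but $W$ does not reach $Y$. Hence $W$ is not in the top set.

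(b) If $W$ is not in the top set, then some committee $X$ reaches $W$ and is not reached by $W$. This gives $\str(X,W)\ge q>\str(W,X)$, so Schulze STV does not return $W$.
\end{proof}

\end{document}
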